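\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dlog}{\mathrm d\log}
\newcommand{\ST}{S\widetilde T_G(F)}

\begin{document}
\title{Super-Teichm\"uller theory for all $\cN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambda-length coordinates on the decorated super-Teichm\"uller space of a punctured surface were found for $\cN=1$ by Penner and Zeitlin, and for $\cN=2$ by Ip, Penner and Zeitlin. We construct them for $OSp(\cN|2)$ with arbitrary $\cN$, and for the other one-dimensional superconformal groups, including those of types $\mathfrak{psl}(2|2)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$. The ratios of the $\cN=2$ theory become a nonabelian graph connection. We compute the Ptolemy transformations in closed form; in general they involve a quartic fermionic invariant. We also give an explicit Ptolemy-invariant two-form extending the Weil--Petersson form. For $\cN=2$ this answers a question left open by Ip, Penner and Zeitlin.
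\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brief overview of the setting}
Let $F=F_g^s$ be an oriented surface with $s\ge1$ punctures and $2g-2+s>0$. Let $\Delta$ be an ideal triangulation of $F$ and $\tau$ its dual fatgraph. Penner \cite{P1} describes a decorated hyperbolic structure by a Fuchsian representation and an equivariant map from the ideal vertices of the universal cover to the light cone in $\fsl_2(\R)$. The $\lambda$-lengths of the edges of $\Delta$ are global coordinates, and a flip changes them by $ef=ac+bd$. We extend this theory to the following supergroups.

\begin{Def}\label{group}
A real Lie supergroup $G$ with Lie superalgebra $\g$ is \emph{superconformal} if
\begin{itemize}
\item $\g_0=\fsl_2(\R)\oplus\fr$ as a Lie algebra, and $\g_1=\R^2\otimes V$ for an $\fr$-module $V$ of dimension $\cN\ge1$;
\item the underlying Lie group is $SL_2(\R)\cdot R$, where $R$ is the centralizer of $\fsl_2(\R)$;
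\item $\g$ carries a nondegenerate $G$-invariant even supersymmetric form $\beta$.
\end{itemize}
\end{Def}

The group $R$ may be noncompact or disconnected. The definition covers $OSp(\cN|2)$ in every signature, two further infinite series, and the three exceptional types (Appendix \ref{conv}).

\subsection{Review of the results for $\cN=1,2$}
For $OSp(1|2)$, Penner and Zeitlin \cite{PZ} supplement the $\lambda$-lengths by one fermion per triangle and a spin structure. They find the super Ptolemy transformations and show that these preserve the form
\begin{equation}\label{PZform}
\sum_T\bigl(\dlog a\wedge\dlog b+\dlog b\wedge\dlog e+\dlog e\wedge\dlog a-(\dd\theta)^2\bigr),
\end{equation}
where the triangle $T$ has sides $a,b,e$ and fermion $\theta$. The holonomy matrices in this case are studied further in \cite{IPZ2,MOZ}.

Ip, Penner and Zeitlin \cite{IPZ} treat the $\cN=2$ group $\widetilde{SL}(1|2)$. There are now two fermions per triangle, two spin structures, and an $\R_+$-graph connection whose values they call ratios. They obtain coordinates and Ptolemy transformations, and leave open the analogue of \eqref{PZform}. We follow their scheme of standard positions, prime transformations and a recursive lift.

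Among later works, Bourque and Zeitlin \cite{BZ} treat flat $GL(1|1)$-connections on fatgraphs. Song \cite{So} proposes super cluster ensembles built from mutually commuting odd generators. That is a different construction, since all fermionic corrections below come from nonzero brackets of odd generators. We know of no earlier extension of the main theorems of \cite{IPZ} to $\cN\geq3$, or of \eqref{PZform} to $\cN\ge2$.

\subsection{Outline of the paper}
We work over a Grassmann algebra $S=S_0\oplus S_1$ and put $\V=V\otimes S_1$. Let $z=-1\in SL_2(\R)$. It is a central element of $R$ and acts by $-1$ on $\V$. In Section \ref{cone} we extract from the bracket a skew form $(\theta,\sigma)$ on $\V$ and a quadratic map $\theta\mapsto K_\theta\in\fr$. All our formulas are written in terms of
\begin{equation}\label{qtc}
\begin{gathered}
q(\theta)=\tfrac12(\theta,K_\theta\theta),\qquad t_\theta=\sqrt{1+q(\theta)},\\
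c_\theta=\exp\Bigl(\frac{\operatorname{arsinh}\sqrt{q(\theta)}}{\sqrt{q(\theta)}}\,K_\theta\Bigr)\in R .
\end{gathered}
\end{equation}
The functions of $q$ are power series, which terminate by nilpotency. For $OSp(\cN|2)$ one has $q=0$ and $c_\theta\sigma=\sigma+\frac13(\theta,\sigma)\theta$.

Section \ref{triples} classifies triples in the light cone. Its main point is that the factor $c_\theta$ gives the prime transformation order exactly three for every $G$. Section \ref{basic} treats quadrilaterals, and Section \ref{spin} introduces the coordinates:
\begin{itemize}
\item a positive even $\lambda$-length for each edge of $\Delta$;
\item an odd vector $\theta_T\in\V$ for each triangle $T$;
\item an element $h_\epsilon\in R$ for each oriented edge $\epsilon$ of $\tau$, with $h_{\bar\epsilon}=zh_\epsilon^{-1}$.
\end{itemize}
Let $C(F,\Delta)$ be the space of these data modulo $R$-gauge transformations. In Section \ref{teich} we define the decorated super-Teichm\"uller space $\ST$ and prove the first main result.

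\begin{Thm}\label{A}
For every superconformal $G$ and every ideal triangulation $\Delta$, a coordinate vector determines a super Fuchsian representation and an equivariant lift to the light cone, uniquely up to the action of $G$. This construction is analytic and gives a bijection
\[
\ST\simeq C(F,\Delta)\simeq\bigl(\R_+^{6g-6+3s}\times\V^{4g-4+2s}\times R^{2g+s-1}\bigr)/R,
\]
where $R$ acts linearly on $\V$ and by conjugation on $R$.
\end{Thm}

Section \ref{ptol} computes the effect of a flip. Let $ABC$ and $CDA$ be distinct adjacent triangles with odd vectors $\theta$ and $\sigma$. Write
\[
a=AB,\quad b=BC,\quad c=CD,\quad d=DA,\quad e=AC,\quad f=BD
\]
for edges and for their $\lambda$-lengths. Let $h$ be the connection from $ABC$ to $CDA$, and let $h_a,\dots,h_d$ be its values on the edges of $\tau$ leaving the quadrilateral. After the flip, $ABD$ carries $\mu$, $CDB$ carries $\nu$, and $h_f$ points from $ABD$ to $CDB$.

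\begin{Thm}\label{B}
Put $x=\sqrt{ac/bd}$ and
\[
\psi=\theta+x\,c_\theta h\sigma,\quad y=t_\theta+x^2t_\sigma+x(\theta,c_\theta h\sigma),\quad \cD=\bigl(y^2-q(\psi)\bigr)^{1/4}.
\]
The Ptolemy transformation is
\begin{gather}
ef=bd\,\cD^2,\qquad \mu=\frac{\theta+x\,c_\theta h\sigma}{\cD},\qquad \nu=\frac{\sigma-x\,c_\sigma h^{-1}\theta}{\cD},\label{flip1}\\
h_f=c_\mu^{-2}c_\theta\,h\,c_\sigma^2c_\nu^{-1},\qquad h_i'=\kappa_ih_i\quad(i=a,b,c,d),\label{flip2}
\end{gather}
where
\[
\kappa_a=\kappa_c=1,\qquad \kappa_b=z\,c_\nu^{-1}c_\sigma h^{-1}c_\theta,\qquad \kappa_d=c_\mu^{-1}c_\theta h\,c_\sigma .
\]
If sides $i$ and $j$ are identified in $F$, the rule for that edge is $h_i'=\kappa_ih_i\kappa_j^{-1}$. All other coordinates are unchanged.
\end{Thm}

For $OSp(\cN|2)$ the first equation reads $ef=ac+bd+\sqrt{abcd}\,(\theta,h\sigma)$.

Section \ref{form} constructs the two-form. Since the $R$-holonomy around a puncture can vary, we add at each puncture $p$ a frame $r_p\in R$, attached to a corner at $p$. Starting at that corner and going once around $p$, one meets odd vectors and connection elements $\theta_1,h_1,\dots,\theta_n,h_n$. Put
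\begin{equation}\label{M}
M_p=r_p^{-1}c_{\theta_1}h_1\cdots c_{\theta_n}h_n\,r_p .
\end{equation}
For $G$-valued functions $g_i$ with partial products $\Pi_i=g_1\cdots g_i$, write
\[
\{g_1,\dots,g_n\}=\tfrac12\sum_{i=2}^n\beta\bigl(\Pi_{i-1}^{-1}\dd\Pi_{i-1}\wedge\dd g_i\,g_i^{-1}\bigr).
\]
Let $\eta(g)=\frac1{12}\beta(g^{-1}\dd g\wedge[g^{-1}\dd g\wedge g^{-1}\dd g])$ be the Cartan three-form.

\begin{Thm}\label{C}
Let $\varpi(\theta)=\bigl(c_\theta^{-1}\dd\theta\wedge c_\theta\,\dd(c_\theta^{-1}\theta)\bigr)+\{c_\theta,c_\theta\}$ and
\begin{equation}\label{omega}
\begin{split}
\omega={}&\sum_T\bigl(\dlog a\wedge\dlog b+\dlog b\wedge\dlog e+\dlog e\wedge\dlog a+\varpi(\theta_T)\bigr)\\
&-\sum_p\{r_p^{-1},c_{\theta_1},h_1,\dots,c_{\theta_n},h_n,r_p\},
\end{split}
\end{equation}
where $a,b,e$ are the sides of $T$ in positive order.
\begin{enumerate}
\item The form $\omega$ descends to gauge classes, is independent of the chosen corners, and is invariant under all Ptolemy transformations.
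\item We have $\dd\omega=\sum_p\eta(M_p)$. Thus $\omega$ is closed if $\fr$ is abelian, and it is always closed on the level sets of $M=(M_p)$.
\item On a level set, $\omega$ descends to the quotient by rescalings of the decoration and by right multiplication of the $r_p$ by the centralizers of the $M_p$. The induced form is nondegenerate: at every real point, these directions span the kernel of $\omega$ on $\ker\dd M$.
\item On a level set where every $1-M_p$ is invertible on $\V$, the form $\omega$ is the pullback of the Goldman form for $G$.
\end{enumerate}
\end{Thm}

For $OSp(\cN|2)$ the triangle term is simply $\varpi(\theta)=(\dd\theta\wedge\dd\theta)$. Appendix \ref{conv} contains conventions and examples. Appendix \ref{two} recovers the Ptolemy formulas of \cite{IPZ} and writes out the $\cN=2$ two-form.

\section{Light cone and $G$-action}\label{cone}

From now on $G,R,\g,\fr$ denote their $S$-points, so that $\g$ is an ordinary Lie algebra over $S_0$. Let $E^\pm,H$ be the standard basis of $\fsl_2$, and normalize $\beta(E^+,E^-)=1$. Each $\theta\in\V$ gives elements $\theta^\pm\in\g$ of $H$-weights $\pm1$, with $[E^\pm,\theta^\mp]=\theta^\pm$. By $\fsl_2$-equivariance the remaining brackets have the form
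\begin{equation}\label{br}
[\theta^\pm,\sigma^\pm]=\pm2(\theta,\sigma)E^\pm,\qquad [\theta^+,\sigma^-]=-(\theta,\sigma)H+m(\theta,\sigma).
\end{equation}
Here $(\ ,\ )$ is skew and $R$-invariant, and $m$ is symmetric, $\fr$-valued and $R$-equivariant. The Jacobi identity for $\theta^+,\sigma^+,\chi^-$ is
\begin{equation}\label{jac}
m(\theta,\chi)\sigma-m(\sigma,\chi)\theta=2(\theta,\sigma)\chi-(\sigma,\chi)\theta+(\theta,\chi)\sigma .
\end{equation}
Invariance of $\beta$ gives $\beta(H,H)=2$, $\beta(H,\fr)=0$ and
\begin{equation}\label{beta}
\beta(\sigma^-,\theta^+)=2(\sigma,\theta),\qquad \beta(X,m(\theta,\sigma))=2(\theta,X\sigma)\quad(X\in\fr).
\end{equation}
We set $K_\theta=\frac16m(\theta,\theta)$, which completes the definitions \eqref{qtc}.

\begin{Lem}\label{ids}
With $K=K_\theta$ and $q=q(\theta)$,
\begin{gather*}
m(\theta,\sigma)\theta=6K\sigma-3(\theta,\sigma)\theta,\\
m(\theta,K\theta)=0,\qquad K^2\theta=q\theta,\qquad m(K\theta,K\theta)=-6qK .
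\end{gather*}
\end{Lem}
\begin{proof}
The first identity is \eqref{jac} with $\chi=\theta$. Equivariance gives $0=[K,m(\theta,\theta)]=2m(\theta,K\theta)$. Taking $\sigma=K\theta$ in the first identity now gives the third. The fourth follows by applying $\operatorname{ad}K$ to the second.
\end{proof}

For $x>0$ and even $t$ put
\[
D_x=\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad u(\theta,t)=\exp(\theta^++tE^+).
\]
Let $\mathsf D$ and $U$ be the groups formed by the $D_x$ and by the $u(\theta,t)$. We have $J^2=z$ and $JD_xJ^{-1}=D_x^{-1}$, and $R$ commutes with $J$ and $\mathsf D$. For $r\in R$,
\begin{equation}\label{heis}
\begin{gathered}
u(\theta,t)u(\sigma,t')=u\bigl(\theta+\sigma,\,t+t'+(\theta,\sigma)\bigr),\\
(D_xr)\,u(\theta,t)\,(D_xr)^{-1}=u(x\,r\theta,x^2t).
\end{gathered}
\end{equation}
Hence $\mathsf DRU=(\mathsf D\times R)\ltimes U$, and taking the $R$-component is a homomorphism on this group.

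\begin{Def}
Put $v_\infty=E^+$ and $v_0=-E^-$. The \emph{special light cone} $\cL_0$ is the adjoint orbit $G\cdot v_\infty$. The \emph{$\lambda$-length} of $A,B\in\cL_0$ with nonproportional bodies is $\lambda_{AB}=\sqrt{\langle A,B\rangle}$, where $\langle\ ,\ \rangle=-\beta$.
\end{Def}

The element $J$ interchanges $v_\infty$ and $v_0$. Repeated application of $\operatorname{ad}\theta^+$ to $E^-$ gives $-\theta^-$, $-6K_\theta$, $6(K_\theta\theta)^+$ and $24q(\theta)E^+$. Therefore $v(\theta,t):=u(\theta,t)v_0$ equals
\begin{equation}\label{v}
-E^-+\theta^--tH+3K_\theta+(t\theta-K_\theta\theta)^++\bigl(t^2-q(\theta)\bigr)E^+ .
\end{equation}
In particular
\begin{equation}\label{pair}
\langle v_\infty,v(\theta,t)\rangle=1,\qquad \langle v_0,v(\theta,t)\rangle=t^2-q(\theta).
\end{equation}
The last expression is an odd analogue of the quartic norm of \cite{GKN}.

\begin{Lem}\label{stab}
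The stabilizer of $v_\infty$ is $RU$, and that of the pair $(v_\infty,v_0)$ is $R$. A point of $\cL_0$ whose body is not proportional to $v_\infty$ is a positive multiple of a unique $v(\theta,t)$.
\end{Lem}
\begin{proof}
Let $U^-=J^{-1}UJ$. The multiplication map $U^-\times\mathsf DR\times U\to G$ is a local isomorphism of supermanifolds, by the weight decomposition of $\g$. It is injective on bodies. It is therefore an isomorphism onto the open set of those $g$ for which the body of $gv_\infty$ is not proportional to $v_0$.

If $g$ fixes $v_\infty$, we may thus write $g=J^{-1}u(\theta,t)JD_x\,r\,u'$. Then $x^2v(\theta,t)=v_0$, so \eqref{v} gives $x=1$, $\theta=0$, $t=0$. Formula \eqref{v} also shows that only the identity of $U$ fixes $v_0$. This proves the first sentence. If the body of $gv_\infty$ is not proportional to $v_\infty$, factor $Jg$ in the same way. This gives $gv_\infty=x^2z\,v(\theta,t)=x^2v(-\theta,t)$, and uniqueness follows from \eqref{v}.
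\end{proof}

\section{Orbits of triples and the prime transformation}\label{triples}

Put $u_\theta=u(\theta,t_\theta)$ and $w_\theta=u_\theta v_0$. By \eqref{pair}, the three pairings between $v_\infty,v_0,w_\theta$ are equal to $1$. Since $q$ is quartic, \eqref{heis} gives, for any $\psi\in\V$ and $y>0$,
\begin{equation}\label{polar}
u(\psi,y)=D_\cD\,u_{\psi/\cD}\,D_\cD^{-1},\qquad \cD=\bigl(y^2-q(\psi)\bigr)^{1/4}.
\end{equation}

\begin{Def}
A triple $(A,B,C)$ in $\cL_0$ is \emph{positive} if the rays through its bodies are a $PSL_2(\R)$-translate of the rays through $v_\infty,v_0,v(0,1)$. A \emph{frame} of the triple, with odd vector $\theta$, is an element $g\in G$ taking $v_\infty,v_0,w_\theta$ to positive multiples of $A,B,C$.
\end{Def}

\begin{Prop}\label{frames}
Every positive triple has a frame $(g,\theta)$, and its other frames are exactly the $(gr,r^{-1}\theta)$ with $r\in R$. Every frame satisfies
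\begin{equation}\label{norm}
gv_\infty=\frac{\lambda_{BC}}{\lambda_{AB}\lambda_{CA}}A,\qquad gv_0=\frac{\lambda_{CA}}{\lambda_{AB}\lambda_{BC}}B .
\end{equation}
\end{Prop}
\begin{proof}
Move $A$ to $v_\infty$. By Lemma \ref{stab}, an element of $U$ then moves $B$ to a positive multiple of $v_0$, and $C$ becomes a positive multiple of some $v(\psi,y)$. Positivity means $y>0$, so \eqref{polar} produces a frame. The three pairings determine the three positive multiples, which gives \eqref{norm}. Two frames therefore differ by an element of the stabilizer $R$ of $(v_\infty,v_0)$. Finally $rw_\theta=w_{r\theta}$, and $w_\theta$ determines $\theta$.
\end{proof}

\begin{Def}
The \emph{prime transformation} is $P_\theta=u_\theta\,c_\theta\,J$.
\end{Def}

\begin{Prop}\label{cube}
We have $P_\theta^3=1$, and $P_\theta$ maps $(v_\infty,v_0,w_\theta)$ to $(w_\theta,v_\infty,v_0)$.
\end{Prop}

The proof is a formal version of the classical $SU(2,1)$-reduction \cite[Ch.~IX]{He}. The quantity $\operatorname{arsinh}\sqrt q$ plays the role that Cartan's angular invariant has for $PU(2,1)$; compare \cite{MW}.

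\begin{proof}
Let $\varepsilon$ be an even formal variable. In $\fsl_3(\R[[\varepsilon]])$, with matrix units $e_{ij}$, take $E^+=e_{13}$ and $E^-=e_{31}$. This Lie algebra is the sum of $\fsl_2$, its centralizer and two doublets. So \eqref{br} and Lemma \ref{ids} hold in it, with the same proofs. Choose the doublet
\[
\vartheta^+=\varepsilon(e_{12}+2e_{23}),\qquad \vartheta^-=\varepsilon(e_{32}-2e_{21}).
\]
Then
\[
K:=K_\vartheta=\tfrac{\varepsilon^2}{3}\operatorname{diag}(-1,2,-1),\quad (K\vartheta)^+=\varepsilon^3(-e_{12}+2e_{23}),\quad q(\vartheta)=\varepsilon^4 .
\]
The eight matrices $E^\pm,H,K,\vartheta^\pm,(K\vartheta)^\pm$ are linearly independent over $\R[[\varepsilon^4]]$. By \eqref{br} and Lemma \ref{ids}, their span $\mathfrak l$ over this ring is a Lie algebra whose structure constants are universal polynomials in $q$. Hence $\vartheta\mapsto\theta$, $\varepsilon^4\mapsto q(\theta)$ defines a Lie algebra homomorphism $\mathfrak l\to\g$.

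This homomorphism is the identity on $\fsl_2(\R)$ and kills all terms of sufficiently high order in $\varepsilon$. Let $\mathfrak l_+$ be the ideal of terms of positive order. By the Campbell--Hausdorff formula we obtain a group homomorphism $SL_2(\R)\ltimes\exp\mathfrak l_+\to G$, which sends $P_\vartheta$ to $P_\theta$. It is therefore enough to prove $P_\vartheta^3=1$.

Write $\varepsilon^2=\sinh\varphi$. Then $t_\vartheta=\cosh\varphi$ and $c_\vartheta=e^{-\varphi/3}\operatorname{diag}(1,e^\varphi,1)$, so
\[
u_\vartheta=\begin{pmatrix}1&\varepsilon&e^\varphi\\0&1&2\varepsilon\\0&0&1\end{pmatrix},\qquad
P_\vartheta=e^{-\varphi/3}\begin{pmatrix}-e^\varphi&\varepsilon e^\varphi&1\\-2\varepsilon&e^\varphi&0\\-1&0&0\end{pmatrix}.
\]
The matrix $P_\vartheta$ has trace $0$ and determinant $1$. The sum of its principal $2\times2$ minors is $e^{-2\varphi/3}(-e^{2\varphi}+2e^\varphi\sinh\varphi+1)=0$. The Cayley--Hamilton theorem gives $P_\vartheta^3=1$.

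By definition $P_\theta v_0=v_\infty$ and $P_\theta v_\infty=w_\theta$. Hence $P_\theta w_\theta=P_\theta^3v_0=v_0$.
\end{proof}

Consequently a frame $g_{AB}$ of $(A,B,C)$ determines frames $g_{CA}$ of $(C,A,B)$ and $g_{BC}$ of $(B,C,A)$, all with the same odd vector, by
\begin{equation}\label{rot}
g_{CA}=g_{AB}P_\theta,\qquad g_{BC}=g_{CA}P_\theta,\qquad g_{AB}=g_{BC}P_\theta .
\end{equation}
We call these three frames a \emph{framing of the triangle}. Since $rP_{r^{-1}\theta}=P_\theta r$, a change of framing multiplies all three on the right by one element of $R$.

\section{Basic calculation}\label{basic}

\begin{Prop}\label{quad}
Let $(A,B,C)$ and $(C,D,A)$ be framed positive triangles, labelled as in Theorem \ref{B}, and let $x=\sqrt{ac/bd}$. There is a unique $h\in R$ with
\begin{equation}\label{cross}
g_{AC}=g_{CA}\,J^{-1}D_xh=g_{AB}\,u_\theta c_\theta D_xh .
\end{equation}
Interchanging the two triangles preserves $x$ and replaces $h$ by $zh^{-1}$.
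\end{Prop}
\begin{proof}
By \eqref{norm}, $g_{CA}J^{-1}$ takes $(v_\infty,v_0)$ to $(\frac b{ae}A,\frac a{be}C)$, and $g_{AC}$ takes it to $(\frac c{de}A,\frac d{ce}C)$. The element $D_x$ multiplies $v_\infty$ by $x^2$ and $v_0$ by $x^{-2}$. So $g_{CA}J^{-1}D_x$ and $g_{AC}$ agree on the pair, and Lemma \ref{stab} gives $h$. The second equality follows from \eqref{rot}. The last statement follows from $(J^{-1}D_xh)^{-1}=J^{-1}D_x\,zh^{-1}$.
\end{proof}

\section{Spin structures and twisted graph connections}\label{spin}

\begin{Def}
A \emph{twisted $R$-connection} on $\tau$ assigns $h_\epsilon\in R$ to each oriented edge $\epsilon$, so that $h_{\bar\epsilon}=zh_\epsilon^{-1}$. A \emph{coordinate vector} consists of $\lambda$-lengths on the edges of $\Delta$, odd vectors $\theta_T$, and a twisted connection. A \emph{gauge transformation} is a family of elements $r_T\in R$. It fixes the $\lambda$-lengths and acts by
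\[
\theta_T\mapsto r_T^{-1}\theta_T,\qquad h_\epsilon\mapsto r_T^{-1}h_\epsilon r_{T'}\quad\text{for }\epsilon:T\to T'.
\]
The space of gauge classes of coordinate vectors is $C(F,\Delta)$.
\end{Def}

If $R=\{1,z\}$, exactly one orientation of each edge has $h_\epsilon=1$, and a gauge transformation at a vertex reverses the edges there. This is the description of spin structures in \cite{PZ}. Thus the twisted connection already contains the spin data.

For general $R$, orient the edges of $\tau$ and choose a maximal tree. We can gauge $h$ to $1$ on the tree, and the gauge transformations preserving this condition are the constant ones. Since $\tau$ has $4g-4+2s$ vertices and $6g-6+3s$ edges,
\begin{equation}\label{slice}
C(F,\Delta)\simeq\bigl(\R_+^{6g-6+3s}\times\V^{4g-4+2s}\times R^{2g+s-1}\bigr)/R .
\end{equation}

\section{Decorated super-Teichm\"uller space}\label{teich}

Let $\pi_1=\pi_1(F)$, and let $\widetilde\Delta$ be the lift of $\Delta$ to the universal cover. Its set $\widetilde\Delta_\infty$ of ideal vertices does not depend on $\Delta$. We list the vertices of a triangle in the cyclic order given by the orientation of $F$. The adjoint action of the body on $\fsl_2(\R)$ defines a projection $G\to PSL_2(\R)$.

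\begin{Def}
A representation $\rho:\pi_1\to G$ is \emph{super Fuchsian} if its projection is the holonomy of a complete finite-area hyperbolic structure on the oriented surface $F$. The space $\ST$ consists of the $G$-orbits of pairs $(\rho,\ell)$, where $\rho$ is super Fuchsian and $\ell:\widetilde\Delta_\infty\to\cL_0$ is $\rho$-equivariant.
\end{Def}

A parabolic element fixes a unique ray of the light cone. Hence the body of $(\rho,\ell)$ is a decorated hyperbolic structure, and we fix orientations so that $\ell$ takes triangles to positive triples. We use the converse, due to Penner \cite{P1}: \emph{if a map from $\widetilde\Delta_\infty$ to the real light cone takes all triangles to positive triples and is equivariant for a representation in $PSL_2(\R)$, then that representation is such a holonomy.}

\begin{proof}[Proof of Theorem \ref{A}]
Let $(\rho,\ell)$ be given. The group $\pi_1$ acts freely on the triangles of $\widetilde\Delta$. Frame the image of one triangle in each orbit, and transport these framings by $\rho$. The $\lambda$-lengths, the odd vectors, and the elements $h$ of Proposition \ref{quad} are then $\pi_1$-invariant, so they form a coordinate vector. By Proposition \ref{frames}, the changes of framing are exactly the gauge transformations. Acting by $G$ on $\rho$, $\ell$ and the framings does not change the coordinates. This defines a map $\ST\to C(F,\Delta)$.

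Conversely, let a coordinate vector be given. We look for elements $g_{AB}\in G$, one for each oriented edge of $\widetilde\Delta$, satisfying \eqref{rot} and \eqref{cross}. These equations are consistent around each triangle, because $P_\theta^3=1$. They are consistent across each edge, because $h_{\bar\epsilon}=zh_\epsilon^{-1}$. The dual graph of $\widetilde\Delta$ is a tree, so a solution exists, and it is unique up to a common left factor.

The equations are $\pi_1$-invariant. Hence there are unique elements $\rho(\gamma)$ with
\begin{equation}\label{rho}
g_{\gamma A,\gamma B}=\rho(\gamma)\,g_{AB}\quad\text{for all oriented edges }AB,
\end{equation}
and $\rho$ is a homomorphism. For a triangle $ABC$ with sides $a,b,e$ as before, set
\[
\ell(A)=\frac{ae}{b}\,g_{AB}v_\infty .
\]
By \eqref{cross}, $g_{AC}v_\infty=x^2g_{AB}v_\infty$. Since $\frac{de}{c}x^2=\frac{ae}{b}$, consecutive triangles at $A$ give the same point. So $\ell$ is well defined, and it is equivariant by \eqref{rho}.

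Proposition \ref{cube} gives $\ell(B)=\frac{ab}{e}g_{AB}v_0$ and $\ell(C)=\frac{be}{a}g_{AB}w_\theta$. Thus the image triple is positive, has $\lambda$-lengths $a,b,e$, and has the frame $(g_{AB},\theta)$. By Penner's theorem $\rho$ is super Fuchsian, and $(\rho,\ell)$ has the prescribed coordinates.

The frames of any other pair with these coordinates solve the same equations. That pair is therefore a $G$-translate of $(\rho,\ell)$, so the map is bijective. If one frame is normalized to $1$, then $\rho$ and $\ell$ are given by finite products of analytic functions of the coordinates. Formula \eqref{slice} completes the proof.
\end{proof}

\begin{Rem}
The components of $\ST$ are indexed by $\pi_0(R)^{2g+s-1}$ modulo conjugation. For the group of \cite{IPZ} one has $R\simeq O(1,1)$, which gives the $2^{2(2g+s-1)}$ components found there. The dimension $(8g+4s-7\,|\,8g+4s-8)$ stated there is that of the product in \eqref{slice}. The constant rescalings still act on this product, and we divide by them too. We also keep $\rho$ as part of the data, because $\ell$ does not determine the connection when, for example, all $\theta_T$ vanish.
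\end{Rem}

\section{Ptolemy transformations}\label{ptol}

We prove Theorem \ref{B}. Fix $(\rho,\ell)$ with equivariant framings, and write $A,B,C,D$ also for the images under $\ell$ of the vertices of one lifted quadrilateral. We frame the two new triangles, marking the new frames by primes, and extend equivariantly. All other triangles keep their framings.

\subsection{The $\lambda$-length and the odd vectors}
By \eqref{rot}, \eqref{cross} and \eqref{heis},
\[
g_{DA}=g_{AC}P_\sigma=g_{AB}\,u_\theta c_\theta D_xh\,u_\sigma c_\sigma J=g_{AB}\,u(\psi,y)\,D_x\,c_\theta hc_\sigma J,
\]
with $\psi$ and $y$ as in the theorem. Put $\mu=\psi/\cD$ and $g'_{AB}=g_{AB}D_\cD$. Then \eqref{polar} gives
\begin{equation}\label{key}
g_{DA}=g'_{AB}\,P_\mu\,D_{\cD/x}\,\kappa_d .
\end{equation}
Applying both sides to $v_\infty$ shows that $g'_{AB}w_\mu$ is a positive multiple of the point $D$. So $(g'_{AB},\mu)$ is a frame of $(A,B,D)$. Comparing \eqref{norm} for $g'_{AB}$ and $g_{AB}$ gives $\frac f{ad}=\cD^2\frac b{ae}$, that is, $ef=bd\,\cD^2$.

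Now repeat the argument with $(C,D,A,B)$ in place of $(A,B,C,D)$. This interchanges $\theta$ and $\sigma$ and replaces $h$ by $zh^{-1}$. It preserves $x$, and it preserves $\cD$ because $\cD^2=ef/bd$. Hence $g'_{CD}=g_{CD}D_\cD$ is a frame of $(C,D,B)$ with the odd vector $\nu$ of \eqref{flip1}.

\subsection{The connection}
Since $g'_{DA}=g'_{AB}P_\mu$, equation \eqref{key} and its counterpart at $C$ give
\[
g'_{DA}=g_{DA}D_{x/\cD}\,\kappa_d^{-1},\qquad g'_{BC}=g_{BC}D_{x/\cD}\,\kappa_b^{-1}.
\]
Thus, up to a factor in $\mathsf D$, the frame on the inner side of each side $i$ is multiplied on the right by $\kappa_i^{-1}$. The frame on its outer side is unchanged, unless $i$ is identified with a side $j$, in which case it is multiplied by $\kappa_j^{-1}$ in the same sense. Substituting in \eqref{cross} gives $h_i'=\kappa_ih_i$ or $h_i'=\kappa_ih_i\kappa_j^{-1}$ respectively.

To find $h_f$, go around the vertex $D$ in both triangulations:
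\[
g'_{CD}=g'_{DA}\,u_\mu c_\mu D_{1/x}h_f\,u_\nu c_\nu J,\qquad g_{CD}=g_{DA}\,u_\sigma c_\sigma J .
\]
These give two expressions for $g_{DA}^{-1}g'_{CD}J^{-1}\in\mathsf DRU$. Equating their $R$-components yields $\kappa_d^{-1}c_\mu h_fc_\nu=c_\sigma$, which is \eqref{flip2}. \qed

\medskip
Any two ideal triangulations are joined by flips \cite{P1}, and Theorem \ref{B} describes a change of coordinates on the fixed space $\ST$. We conclude:

\begin{Cor}
The mapping class group acts on $\ST$ by compositions of the transformations of Theorem \ref{B} and relabellings. Every sequence of flips returning to $\Delta$, in particular the pentagon, induces the identity on $C(F,\Delta)$.
\end{Cor}

\section{The invariant two-form}\label{form}

We first define a two-form without using a triangulation, and then show that it equals \eqref{omega}. The bracket $\{\ ,\ \}$ is the standard cocycle behind the Goldman form \cite{Go,GHJW,AMM}. Its use as a central extension is taken from \v Severa \cite{Se}. A related calculation for $SL_n$ appears in \cite{BK}.

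\subsection{Puncture frames}
For each puncture $p$ choose a lift $\tilde p\in\widetilde\Delta_\infty$. Let $\gamma_p$ be the generator of its stabilizer that turns from $AB$ towards $AC$ in a triangle $ABC$ with $A=\tilde p$. A \emph{puncture frame} is an element $k_p\in G$ taking $v_\infty$ to a positive multiple of $\ell(\tilde p)$, modulo right multiplication by $\mathsf DU$. By Lemma \ref{stab},
\[
b_p:=k_p^{-1}\rho(\gamma_p)k_p\in RU .
\]
In coordinates we choose a corner at $\tilde p$ and take the representative $k_p=g_{AB}r_p$ with $r_p\in R$. By \eqref{cross} and \eqref{rho}, the $R$-component of $b_p$ is then $M_p$.

Keeping $k_p$ fixed tells us how $r_p$ transforms. It is multiplied on the left by $r_T^{-1}$ under a gauge transformation, and by $(c_{\theta_1}h_1)^{-1}$ on passing to the next corner. Under a flip of an edge other than $AB$, it is multiplied by $\kappa_i$ if $g_{AB}$ is the inner frame of side $i$, and is otherwise unchanged. The gauge group acts freely on framed coordinate vectors, with quotient $\R_+^{6g-6+3s}\times\V^{4g-4+2s}\times R^{2g+2s-2}$.

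\subsection{An intrinsic definition}
Consider a smooth family $(\rho,\ell,k)$ over a manifold $Y$, and let $\cG$ be the group of smooth maps $Y\to G$. Invariance of $\beta$ gives
\[
\{g,g'\}+\{gg',g''\}=\{g',g''\}+\{g,g'g''\}.
\]
So the pairs $(g,\alpha)$, with $g\in\cG$ and $\alpha$ a two-form on $Y$, form a central extension $\widehat\cG$ with product
\[
(g,\alpha)(g',\alpha')=(gg',\,\alpha+\alpha'+\{g,g'\}).
\]
Writing $\hat g=(g,0)$, we have $\hat g_1\cdots\hat g_n=(g_1\cdots g_n,\{g_1,\dots,g_n\})$. We need three properties.
\begin{itemize}
\item[(a)] $\{g,g^{-1}\}=0$, since $\beta$ is symmetric. Also $\{g,g'\}=0$ if either entry is constant.
\item[(b)] The map $\delta(g,\alpha)=\eta(g)+\dd\alpha$ is a homomorphism from $\widehat\cG$ to three-forms. This is the identity $\eta(gg')=\eta(g)+\eta(g')-\dd\{g,g'\}$, which follows from the Maurer--Cartan equations.
\item[(c)] For maps into $\mathsf DRU$, neither $\{\ ,\ \}$ nor $\eta$ depends on the $U$-components. Indeed, the Lie algebra of $U$ is an ideal in that of $\mathsf DRU$, and is orthogonal to it by weights. Moreover
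$\{D_xr,D_{x'}r'\}=\dlog x\wedge\dlog x'+\{r,r'\}$.
\end{itemize}

Since $\pi_1$ is free, $\rho:\pi_1\to\cG$ lifts to a homomorphism $\tilde\rho:\pi_1\to\widehat\cG$. Define two-forms $\alpha_p$ and $\Omega$ by
\begin{equation}\label{intr}
\hat k_p\,\hat b_p\,\hat k_p^{-1}=\tilde\rho(\gamma_p)\,(1,\alpha_p),\qquad \Omega=\sum_p\alpha_p .
\end{equation}

\begin{Prop}\label{inv}
The form $\Omega$ does not depend on $\tilde\rho$, on the representatives $k_p$, or on the scale of $\ell$. It is unchanged when $\cG$ acts on the family, and $\dd\Omega=\sum_p\eta(M_p)$. If $M_p$ is constant, $\Omega$ is also unchanged by $k_p\mapsto k_pr$, for any map $r$ into the centralizer of $M_p$ in $R$.
\end{Prop}
\begin{proof}
Two lifts $\tilde\rho$ differ by a homomorphism from $\pi_1$ to an abelian group. The values of any such homomorphism on the $\gamma_p$ sum to zero, because $\sum_p[\gamma_p]=0$ in $H_1(F;\mathbb Z)$. This proves independence of $\tilde\rho$. The scale of $\ell$ does not enter \eqref{intr}, and acting by $g\in\cG$ conjugates that equation by $\hat g$.

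Apply $\delta$ to \eqref{intr}. By (b) and (c), $\eta(M_p)=\delta\tilde\rho(\gamma_p)+\dd\alpha_p$. The terms $\delta\tilde\rho(\gamma_p)$ again sum to zero, which gives $\dd\Omega$.

Finally replace $k_p$ by $k_pD_xru$, with $u\in U$, where either $r=1$ or $r$ centralizes a constant $M_p$. By (c), $\alpha_p$ changes by
\[
\{D_xr,M_p,(D_xr)^{-1}\}=\{r,M_p,r^{-1}\}.
\]
In both cases $\hat r$ commutes with $\hat M_p$ by (a), so this vanishes.
\end{proof}

\subsection{Calculation in coordinates}

\begin{Lem}\label{PP}
We have $\{P_\theta,P_\theta\}=\varpi(\theta)$.
\end{Lem}
\begin{proof}
Write $K,q,t,c,P$ for the quantities attached to $\theta$. Put $\theta'=c^{-1}\theta$, $\zeta=(\theta,\dd\theta)$ and $\zeta'=(\theta',\dd\theta')$. From $P=u(\theta,t)\,cJ=c\,u(\theta',t)J$ we get
\begin{align*}
P^{-1}\dd P&=c^{-1}\dd c+(c^{-1}\dd\theta)^--(\dd t-\zeta)E^-,\\
\dd P\,P^{-1}&=\dd c\,c^{-1}+(c\,\dd\theta')^++(\dd t+\zeta')E^+ .
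\end{align*}
By \eqref{beta}, $\{P,P\}=\varpi(\theta)-\frac12(\dd t-\zeta)\wedge(\dd t+\zeta')$. It suffices to show that $\zeta'=\zeta-2\,\dd t$.

Since $K^2\theta=q\theta$, we have $\theta'=(t-K)\theta$. The first identity of Lemma \ref{ids} gives $\dd(K\theta)=3K\dd\theta-\zeta\theta$, so
\[
\dd\theta'=(t-3K)\dd\theta+(\dd t+\zeta)\theta .
\]
Differentiating $(\theta,K\theta)=2(t^2-1)$ gives $(\theta,K\dd\theta)=-(K\theta,\dd\theta)=t\,\dd t$. Also $(K\theta,K\dd\theta)=-q\zeta$. Using $t^2-q=1$, we find
\[
\zeta'=t^2\zeta-3t^2\dd t+t^2\dd t-3q\zeta+2q(\dd t+\zeta)=\zeta-2\,\dd t.\qedhere
\]
\end{proof}

\begin{Prop}\label{equal}
For the family over the space of framed coordinate vectors, $\Omega=\omega$.
\end{Prop}
\begin{proof}
Lift $P_\theta$ to $\widetilde P_\theta=(P_\theta,-\frac13\varpi(\theta))$, and lift $X=J^{-1}D_xh$ to $\hat X$. Since $P_\theta^2=P_\theta^{-1}$, property (a) and Lemma \ref{PP} give $\widetilde P_\theta^{\,3}=1$. By (a), reversing an edge inverts $\hat X$. So the recursion of Section \ref{teich} can be carried out in $\widehat\cG$, and \eqref{rho} yields a lift $\tilde\rho$. For this lift,
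\[
\hat k_p^{-1}\tilde\rho(\gamma_p)\hat k_p=\hat r_p^{-1}\,\widetilde P_{\theta_1}\hat X_1\cdots\widetilde P_{\theta_n}\hat X_n\,\hat r_p .
\]
The left side is $(b_p,-\alpha_p)$. On the right the constant factors $J$ and $J^{-1}$ cancel by (a), and all remaining factors lie over $\mathsf DRU$. By (c),
\[
\alpha_p=\tfrac13\sum_i\varpi(\theta_i)-\sum_{i<j}\dlog x_i\wedge\dlog x_j-\{r_p^{-1},c_{\theta_1},h_1,\dots,c_{\theta_n},h_n,r_p\}.
\]
Each triangle has three corners, so it remains to sum the middle terms.

Let $\xi_i$ be the logarithmic differential of the coefficient $b/(ae)$ of \eqref{norm} at the $i$th corner. Then $2\,\dlog x_i=\xi_{i+1}-\xi_i$, with indices modulo $n$. Hence
\[
\sum_{i<j}\dlog x_i\wedge\dlog x_j=\tfrac14\sum_i\xi_i\wedge\xi_{i+1}.
\]
Abbreviate $\dlog a$ to $\dot a$. The two ends of an edge $e$ contribute to $\sum_p\sum_i\xi_i\wedge\xi_{i+1}$ the terms
\[
(\dot b-\dot a-\dot e)\wedge(\dot c-\dot d-\dot e)+(\dot d-\dot c-\dot e)\wedge(\dot a-\dot b-\dot e)=2\dot e\wedge(\dot b-\dot a)+2\dot e\wedge(\dot d-\dot c).
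\]
Assign the last two summands to the two triangles adjacent to $e$. A triangle with sides $a,b,e$ then receives $-4(\dot a\wedge\dot b+\dot b\wedge\dot e+\dot e\wedge\dot a)$ in total. This gives \eqref{omega}.
\end{proof}

\subsection{Comparison with the Goldman form}
Replacing $(\tilde p,k_p)$ by $(\gamma\tilde p,\rho(\gamma)k_p)$ conjugates \eqref{intr} and preserves $\alpha_p$. We may therefore assume that the $\gamma_p$ belong to a standard presentation $\prod_i[\mathsf a_i,\mathsf b_i]\prod_p\gamma_p=1$. Applying $\tilde\rho$ to this relation gives
\begin{equation}\label{gold}
\Omega=\{\rho(\mathsf a_1),\rho(\mathsf b_1),\rho(\mathsf a_1)^{-1},\rho(\mathsf b_1)^{-1},\dots,k_1,b_1,k_1^{-1},\dots,k_s,b_s,k_s^{-1}\}.
\end{equation}
When the $b_p$ are constant, the right side is the usual formula for the Goldman form with fixed boundary conjugacy classes \cite{GHJW,AMM}. We take it as our sign convention, and as the meaning of the Goldman form for a supergroup.

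We use the following result of \cite{GHJW}. \emph{For an ordinary Lie group with a nondegenerate invariant form, this two-form induces at each representation, up to sign, the cup product on the parabolic cohomology $H^1_{\rm par}$ with adjoint coefficients. This pairing is nondegenerate.} Here $H^1_{\rm par}$ consists of the classes that vanish on every $\langle\gamma_p\rangle$.

\begin{proof}[Proof of Theorem \ref{C}]
A gauge transformation, a change of corner or a flip changes $(\rho,\ell,k)$ only by the action of $\cG$ and the choice of representatives $k_p$. So (1), (2) and the first sentence of (3) follow from Propositions \ref{inv} and \ref{equal}.

At a real point all $\theta_T$ vanish, so $c_\theta=1$ and $\dd c_\theta=0$ there. Hence $\ker\dd M$ is the $\omega$-orthogonal sum of three spaces: the $\lambda$-length directions, all the odd directions, and the deformations of the framed connection that fix $M$.

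On the first space, $\omega$ is a nonzero multiple of the pullback of the Weil--Petersson K\"ahler form \cite{P2}. Its kernel there consists of the $s$ rescalings of the decoration. On the second it is $\sum_T(\dd\theta_T\wedge\dd\theta_T)$, which is nondegenerate by \eqref{beta}. On the third it is $-\sum_p\{r_p^{-1},h_1,\dots,h_n,r_p\}$.

To identify this last form, multiply $h$ by $z$ on one orientation of each edge. This gives an ordinary $R$-connection and does not alter the brackets. Repeating the derivation of Proposition \ref{equal} and \eqref{gold}, with $1$ and $h$ in place of $P_\theta$ and $X$, shows that the form is the Goldman form for $R$. The third space modulo the centralizer directions is $H^1_{\rm par}$, and $\beta$ is nondegenerate on $\fr$. The quoted result now proves (3).

For (4), write $b_p=u(\psi,y)M_p$. Here $y>0$, by \eqref{cross} and \eqref{heis}. Replacing $k_p$ by $k_p\,u((1-M_p)^{-1}\psi,0)$ makes $\psi=0$ without changing the body of $y$. A further factor in $\mathsf D$ makes $y=1$. Every $b_p$ is now constant, and \eqref{gold} is the Goldman form.
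\end{proof}

\appendix
\section{Superconformal groups: conventions and examples}\label{conv}

Let $S$ be a finitely generated real Grassmann algebra. The \emph{body} of an $S$-point is its reduction modulo nilpotents, and a point equal to its body is \emph{real}. An even element is \emph{positive} if its body is, and $\R_+$ denotes the set of such elements. The $S$-points of $G$ form an ordinary Lie group with Lie algebra $(\g\otimes S)_0$, on which $\beta$ is symmetric and $S_0$-valued. All our constructions are natural in $S$.

Differential forms are $S_0$-valued forms on manifolds of $S$-points. For $\V$-valued one-forms we write
\[
(\xi\wedge\xi')(v,w)=(\xi(v),\xi'(w))-(\xi(w),\xi'(v)),
\]
and likewise for $\beta$.

Definition \ref{group} applies to the real forms, with the indicated summand $\fsl_2(\R)$, of the following basic classical Lie superalgebras \cite{K}:
\[
\begin{array}{c|ccccccc}
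\g&\osp(\cN|2)&\fsl(2|n),\ n\ne2&\mathfrak{psl}(2|2)&\osp(4|2n)&D(2,1;\alpha)&G(3)&F(4)\\\hline
\dim V&\cN&2n&4&4n&4&7&8
\end{array}
\]
For $\fsl(2|n)$, the vector $\theta$ consists of an odd row $\chi$ and an odd column $\chi'$. Matrix multiplication gives $q(\theta)=\frac14(\chi\chi')^2$, so the quartic terms do occur for $n\ge2$.

For $\osp(\cN|2)$ we have $\fr=\mathfrak{so}(V)$. Equivariance under $O(V)$ and \eqref{jac} force
\[
m(\theta,\sigma)\chi=(\theta,\chi)\sigma+(\sigma,\chi)\theta .
\]
Thus $K\sigma=\frac13(\theta,\sigma)\theta$ for $K=K_\theta$. It follows that $K\theta=0$, $q=0$, $t_\theta=1$, and $c_\theta$ acts as $1+K$ and fixes $\theta$. In particular $\cD^2=1+x^2+x(\theta,h\sigma)$.

Put $\zeta=(\theta,\dd\theta)$. Then $c_\theta^{\pm1}\dd\theta=\dd\theta\pm\frac13\zeta\theta$, so the first term of $\varpi$ is $(\dd\theta\wedge\dd\theta)$. Next, $[K,\dd K]=\frac23\zeta K$, so the two Maurer--Cartan forms of $c_\theta$ are $\dd K\mp\frac13\zeta K$. By \eqref{beta}, $\beta(K,K)=\beta(K,\dd K)=0$. Hence $\{c_\theta,c_\theta\}=0$ and $\varpi(\theta)=(\dd\theta\wedge\dd\theta)$. For $\cN=1$ we have $\fr=0$ and $(\theta,\sigma)=\sigma\theta$, and \eqref{omega} becomes \eqref{PZform}.

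\section{The special case $\cN=2$}\label{two}

For the group $\widetilde{SL}(1|2)$, in the conventions of \cite{IPZ}, $\beta$ is the supertrace form and
\[
(\theta,\sigma)=\tfrac12(\sigma_1\theta_2+\sigma_2\theta_1).
\]
The group $R$ is generated by the swap of $\theta_1$ and $\theta_2$ and by the elements $Z_w:(\theta_1,\theta_2)\mapsto(w^{-1}\theta_1,w\theta_2)$. Their infinitesimal generator $Z$ has $\beta(Z,Z)=-2$. Identifying $Z_w$ with $w$, we get $z=-1$ and $c_\theta=1+\theta_1\theta_2/6$.

Suppose the connection takes values among the $Z_w$, with $h=h_e$. Follow Theorem \ref{B} by the gauge transformation $c_\theta h_e$ on $ABD$ and $c_\sigma/c_\nu$ on $CDB$. Using the identity $c_\mu c_\nu=c_\theta c_\sigma$ of \cite{IPZ}, we obtain
\begin{gather*}
\mu=\frac{Z_{h_e}^{-1}\theta+x\sigma}{\cD},\qquad \nu=\frac{\sigma-xZ_{h_e}^{-1}\theta}{\cD},\qquad h_f=\frac{c_\sigma}{c_\theta^2},\\
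h_a'=\frac{h_a}{h_ec_\theta},\qquad h_b'=-\frac{h_bc_\theta}{h_e},\qquad h_c'=h_c\frac{c_\theta}{c_\mu},\qquad h_d'=h_d\frac{c_\nu}{c_\theta}.
\end{gather*}
These are the Ptolemy formulas of \cite{IPZ}. The sign of $h_b'$ is the reversal of one arrow in their rule for spin graphs.

If the puncture frames also lie among the $Z_w$, Theorem \ref{C} gives
\begin{align*}
\omega={}&\sum_T\bigl(\dlog a\wedge\dlog b+\dlog b\wedge\dlog e+\dlog e\wedge\dlog a-\dd\theta_1\wedge\dd\theta_2\bigr)\\
&+\sum_p\sum_{i<j}\dlog|w_{p,i}|\wedge\dlog|w_{p,j}|,
\end{align*}
where $w_{p,1},w_{p,2},\dots$ are the successive factors in \eqref{M}. On the remaining components one uses \eqref{omega}. Since $\fr$ is abelian, $\omega$ is closed and Ptolemy-invariant on the whole framed space. It is the $\cN=2$ analogue of the Weil--Petersson form asked for in \cite{IPZ}.

\end{document}
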